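\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\calf{{\cal F}}
\def\calg{{\cal G}}
\def\caln{{\cal N}}
\def\calv{{\cal V}}
\def\bfC{{\bf C}}
\def\Id{{\rm Id}}
\def\eps{\varepsilon}
\def\sfg{{\sf g}}
\def\sfa{{\sf a}}
\def\sfd{{\sf d}}

\title{Sharp convergence rates in the backward SDE representation\\ for optimal control of non-Markovian SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuhrman and Pham proved that the value function of a path-dependent, possibly degenerate, stochastic control problem is the minimal solution to a backward SDE with nonpositive jumps, which is the limit of penalized solutions $Y^n$. We find the optimal speed of this convergence for Lipschitz data. If the intensity measure gives mass of order $r^q$ to balls of radius $r$ in the control space, the error is of order $n^{-1/(q+2)}$. The only exception is the path-dependent problem with finitely many actions, where it is $n^{-1/2}\log n$. The same coupling method shows that controls which are constant on intervals of length $h$ approximate the value with order $h^{1/2}$ in the Markovian case, where the best known order was $h^{1/4}$, and with order $(h\log(1/h))^{1/2}$ in general. None of these rates can be improved.
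\end{abstract}

\noindent {\bf MSC Classification (2020):} 93E20, 60H10, 65C30.

\section{Introduction}

This paper is concerned with controlled stochastic differential equations (SDEs)
\begin{equation}\label{sde}
dX_s=b_s(X,\alpha_s)\,ds+\sigma_s(X,\alpha_s)\,dW_s,\qquad t\le s\le T,
\end{equation}
whose coefficients are non-anticipative functionals of the path of $X$. The control $\alpha$ takes values in a space $A$, and $\sigma$ is allowed to degenerate. The state follows a given continuous path $x$ up to time $t$, and the value function is
\begin{equation}\label{value}
v(t,x)=\sup_\alpha J(\alpha),\qquad J(\alpha)=\E\Big[\int_t^Tf_s(X,\alpha_s)\,ds+g(X)\Big].
\end{equation}

Extending a Markovian result of Kharroubi and Pham \cite{KP}, Fuhrman and Pham \cite{FP} represented $v$ by the minimal solution $Y$ to a backward SDE (BSDE) with nonpositive jumps. In this equation the control is replaced by a jump process driven by a Poisson measure with intensity $\lambda(da)\,ds$. The minimal solution is constructed as the increasing limit of solutions $Y^n$ to standard, penalized BSDEs, so their theorem says that $v(t,x)=\lim_nY^n_t$. It has since been carried over to partial observation \cite{BCFP} and to many other problems; see the survey \cite{Fu}. To our knowledge, no estimate of $v-Y^n$ is available for problem \eqref{value}, even in the Markovian case. The closest results concern optimal stopping \cite{Li} and impulse control \cite{BPTW}. The latter paper obtains the order $n^{-1/2+\eps}$ under assumptions on the number and spacing of the interventions of nearly optimal strategies.

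A related question is the error made by using only controls that are constant on intervals of length $h$. For Markovian problems with bounded Lipschitz coefficients, Krylov \cite{Kr} obtained the order $h^{1/6}$. This enters the analysis of the time discretization of the constrained BSDE in \cite{KLP}. Jakobsen, Picarelli and Reisinger \cite{JPR} improved it to $h^{1/4}$, and explained that their method cannot go further. Theirs is the estimate in current use, see e.g.\ \cite{BCSW}. For path-dependent rewards and state-independent coefficients, the order $h^{1/8}$ was obtained for other discrete schemes in \cite{Do,Tan}.

Our goal is to determine the optimal rate in both questions. Assume that the data are Lipschitz in the state and $1/2$-H\"older in time. For the first question, assume also that they are Lipschitz in the action and that $\lambda$ gives mass at least $cr^q$ to each ball of radius $r$. We prove the following bounds, and show that each of them is attained.
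\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & Markovian & path-dependent\\ \hline
penalization, $q>0$ & $n^{-1/(q+2)}$ & $n^{-1/(q+2)}$\\
penalization, $q=0$ (finite $A$) & $n^{-1/2}$ & $n^{-1/2}\log n$\\
piecewise constant controls & $h^{1/2}$ & $(h\log(1/h))^{1/2}$
\end{tabular}
\end{center}

The proofs use no partial differential equation. Given a control with trajectory $X$, we build a second system, driven by another Wiener process, whose control switches less often. It repeats actions that the first controller used a short time before. The offset between the two systems is hidden from the first one, and its conditional law is prescribed in advance. Three choices of this law give the three lines of the table.

Several ingredients have well-known relatives. The hidden offset plays the role of the mollifier in \cite{Kr}. Prescribing a conditional law is the idea of intertwining \cite{RP}. Gaussian smoothing with a variance that depends on the past is classical in martingale central limit theorems \cite{Bo}. The rounding step in Section \ref{secc} is of Shapley--Folkman type, cf.\ \cite{BG}. We also mention that Proposition \ref{main}(a) is consistent with the error $k^{1/3}$ found in \cite{BJ} for Markovian problems with a small switching cost $k$.

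The paper has the following plan. Section 2 gives the assumptions and recalls what we need from \cite{FP}. The results are stated in Section 3 and proved in Section 4. Two elementary estimates are placed in the Appendix.

\section{Control of path-dependent SDEs}

\subsection{The controlled equation and the value function}

Let $A$ be a Lusin space with a metric $\rho\le1$ and closed balls $B(a,r)$. Let $\bfC^d=C([0,T];\R^d)$ and $x^*_t=\sup_{s\le t}|x(s)|$. The functions $b,\sigma,f$ on $[0,T]\times\bfC^d\times A$ take values in $\R^d$, $\R^{d\times d'}$, $\R$. They are measurable, progressive in $(t,x)$ and continuous in $a$, and $g:\bfC^d\to\R$. We fix $m\ge0$ and set $m_b=m_\sigma=0$, $m_f=m$. The following assumption is always in force.

\medskip
\noindent{\bf (H1)} There is $K_0$ such that, for $\varphi\in\{b,\sigma,f\}$, $s\le t$, $x,y\in\bfC^d$ and $a\in A$,
\begin{align*}
|\varphi_t(0,a)|+|g(0)|&\le K_0,\\
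|\varphi_t(x,a)-\varphi_t(y,a)|&\le K_0(1+x^*_t+y^*_t)^{m_\varphi}(x-y)^*_t,\\
|g(x)-g(y)|&\le K_0(1+x^*_T+y^*_T)^{m}(x-y)^*_T,\\
|\varphi_t(x,a)-\varphi_s(x,a)|&\le K_0(1+x^*_t)^{m_\varphi}\Big((1+x^*_t)\sqrt{t-s}+\sup_{u\in[s,t]}|x(u)-x(s)|\Big).
\end{align*}

As in \cite{FP}, the supremum in \eqref{value} runs over all filtered probability spaces with a $d'$-dimensional Wiener process $W$, and over all progressive $A$-valued controls. For a deterministic partition $\Pi$ of $[t,T]$, we write $v_\Pi(t,x)$ for the supremum over controls that are constant on each interval of $\Pi$.

The problem is called \emph{Markovian} if $b_t,\sigma_t,f_t$ depend on $x$ only through $x(t)$, and $g$ only through $x(T)$. In this case (H1), applied to constant paths, shows that $(x-y)^*_t$ can be replaced by $|x(t)-y(t)|$, and the last supremum by $|x(t)-x(s)|$.

\subsection{The constrained BSDE and its penalization}

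Let $\lambda$ be a finite measure on $A$ with full support. Let $\mu$ be a Poisson random measure on $(0,\infty)\times A$ with intensity $ds\,\lambda(da)$, independent of $W$. We use the completed filtration generated by $(W,\mu)$. Given $(t,x,a)$, let $I_s$ be the mark of the last atom of $\mu$ in $(t,s]\times A$, or $I_s=a$ if there is none. Let $X$ solve \eqref{sde} with $\alpha=I$. The BSDE with nonpositive jumps is
\begin{equation}\label{bsde}
Y_s=g(X)+\int_s^Tf_u(X,I_u)\,du+K_T-K_s-\int_s^TZ_u\,dW_u-\int_s^T\!\!\int_AU_u(a')\,\mu(du,da'),
\end{equation}
with $K$ nondecreasing and $U\le0$. The penalized BSDE, with solution $(Y^n,Z^n,U^n)$, is obtained by dropping the constraint and replacing $K$ by $n\int_0^\cdot\int_AU^n_u(a')^+\lambda(da')\,du$.

Let $\calv^n$ be the set of predictable fields $\nu_s(a')$ with values in $[0,n]$. For $\nu\in\calv^n$, let $\P^\nu$ have density
\begin{equation}\label{density}
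\exp\Big(\int_0^T\!\!\int_A(1-\nu_s(a'))\,\lambda(da')\,ds\Big)\prod_{S\le T}\nu_S(\eta),
\end{equation}
where the product is over the atoms $(S,\eta)$ of $\mu$. Under $\P^\nu$, $W$ is a Wiener process and $\mu$ has compensator $\nu_s(a')\lambda(da')\,ds$.

Assumption (H1) implies the hypotheses of \cite{FP}. We use the following results from Sections 3.2, 4.2 and 4.1.2 of that paper, respectively.
\begin{itemize}
\item[(F1)] Equation \eqref{bsde} has a minimal square integrable solution, and $Y^n_s\uparrow Y_s$. The values $Y^n_t$ and $Y_t$ are deterministic and do not depend on the probability space. Moreover $Y_t=v(t,x)$.
\item[(F2)] $Y^n_t=\sup_{\nu\in\calv^n}\E^\nu\big[\int_t^Tf_s(X,I_s)\,ds+g(X)\big]$.
\item[(F3)] $v=\sup_\Pi v_\Pi$.
\end{itemize}
In \cite{FP}, (F2) is stated for $\nu>0$. The supremum is the same, since the densities of $\P^{\nu\vee\delta}$ converge to that of $\P^\nu$ in $L^2$ as $\delta\to0$.

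For the penalized equation we also need to quantify the continuity in $a$ and the support condition on $\lambda$.

\medskip
\noindent{\bf (H2)} There are $q\ge0$ and $c_\lambda>0$ such that $\lambda(B(a,r))\ge c_\lambda r^q$ for all $a\in A$ and $0<r\le1$. Moreover, for $\varphi\in\{b,\sigma,f\}$,
$$|\varphi_t(x,a)-\varphi_t(x,a')|\le K_0(1+x^*_t)^{m_\varphi+1}\rho(a,a').$$

The case $q=0$ is that of a finite set $A$. Lebesgue measure on a convex body of $\R^q$ is an example with $q>0$.

\section{Rates of convergence}

Below, $m'$ depends only on $m$, and $C$ depends only on $T,d,d',K_0,m$ and, in Theorem \ref{th1}, on $q$ and $c_\lambda$. Our main result is the quantitative form of (F1).

\begin{Theorem}\label{th1}
Assume {\rm (H1)} and {\rm (H2)}. For all $(t,x,a)$ and $n\ge2$,
$$0\le v(t,x)-Y^n_t\le C(1+x^*_t)^{m'}\eps_n,$$
where
$$\eps_n=\begin{cases}n^{-1/(q+2)}&\text{if $q>0$, or if the problem is Markovian,}\\ n^{-1/2}\log n&\text{otherwise.}\end{cases}$$
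\end{Theorem}

\begin{Remark}
The estimate holds along the whole solution. Conditioning on the past at time $s\ge t$ and using uniqueness, one identifies $Y^n_s$ with the penalized value started from $(s,X,I_s)$. Hence $0\le Y_s-Y^n_s\le C(1+X^*_s)^{m'}\eps_n$ on $[t,T]$ almost surely.
\end{Remark}

\begin{Theorem}\label{th2}
Assume {\rm (H1)}, and let $\Pi$ be a partition of $[t,T]$ with mesh at most $h\le1/2$. Then
$$0\le v(t,x)-v_\Pi(t,x)\le C(1+x^*_t)^{m'}\sqrt{h\log(1/h)}.$$
If the problem is Markovian, $\sqrt{h\log(1/h)}$ can be replaced by $\sqrt h$.
\end{Theorem}

\begin{Remark}
A control that is constant on the intervals of $\Pi$ can be realized, in law, as a non-anticipative function of $W$ and of independent uniform variables. Freezing these variables shows that $v_\Pi$ is also the supremum over such controls adapted to $W$. So Theorem \ref{th2} covers the strong formulation used in \cite{JPR}.
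\end{Remark}

The last result shows that all these rates are optimal. In it, $T=1$, $t=0$, $x=0$, $n$ is large, $\Pi$ is uniform with small mesh $h$, and $c>0$ does not depend on $n$ or $h$.

\begin{Theorem}\label{th3}
\begin{enumerate}
\item[(i)] Let $q\ge0$, and suppose that two distinct points $a_0,a_1\in A$ satisfy $\lambda(B(a_i,r))\le C_\lambda r^q$ for $0<r\le1$. For each $n$ there is a Markovian problem, satisfying the conditions on $b,\sigma,f,g$ in {\rm (H1)--(H2)} with $K_0=1$ and $m=0$, such that $v-Y^n_0\ge c\,n^{-1/(q+2)}$.
\item[(ii)] For each integer $q\ge1$ there is a single time-homogeneous Markovian problem satisfying {\rm (H1)--(H2)} such that $v-Y^n_0\ge c\,n^{-1/(q+2)}$ and $v-v_\Pi\ge c\sqrt h$.
\item[(iii)] There is a single problem with two actions satisfying {\rm (H1)--(H2)} such that $v-Y^n_0\ge c\,n^{-1/2}\log n$ and $v-v_\Pi\ge c\sqrt{h\log(1/h)}$.
\end{enumerate}
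\end{Theorem}

\begin{Remark}
Our assumptions are stronger than those of \cite{FP}, where the rewards are merely continuous. Some strengthening is unavoidable. After rescaling, the rewards used for (i) are continuous and bounded by $1$, and they give errors bounded away from zero.
\end{Remark}

\section{Proof of the main results}

We take $t=0$. For another initial time, the grids start at $t$ and all paths equal $x$ on $[0,t]$; nothing else changes. In estimates that involve the state or the gain, the constant $C$ may contain a power of $1+x^*_t$. We write $\|\cdot\|_r$ for the $L^r$ norm. For every control and every $r<\infty$ we have the standard bounds
\begin{equation}\label{mom}
\|X^*_T\|_r\le C,\qquad \Big\|\sup_{u\in[s,s']}|X_u-X_s|\Big\|_r\le C\sqrt{s'-s}.
\end{equation}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{Lemma}\label{cont}
Let $\alpha,\alpha'$ be controls for the same Wiener process and filtration. Then
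$$|J(\alpha)-J(\alpha')|\le C\Big(\int_0^T\|\varrho_s\|_4^2\,ds\Big)^{1/2}$$
with $\varrho_s=1_{\{\alpha_s\ne\alpha'_s\}}$. Under {\rm (H2)}, this also holds with $\varrho_s=\rho(\alpha_s,\alpha'_s)$.
\end{Lemma}

\begin{proof}
By \eqref{mom}, $\|\varphi_s(X,\alpha_s)-\varphi_s(X,\alpha'_s)\|_2\le C\|\varrho_s\|_4$. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities then bound $\|(X-X')^*_T\|_2$ by the right-hand side. We conclude by (H1) and the Cauchy--Schwarz inequality.
\end{proof}

We work on an auxiliary grid $t_k=k\tau$, with $\tau=T/N\le1/2$, and let $\tau\to0$ at the end. The symbol $o(1)$ refers to this limit, all other parameters being fixed, and is uniform in the control.

A \emph{$\tau$-control} is a control with a constant value $\alpha_k$ on each $[t_k,t_{k+1})$, together with its Wiener process. We set
$$\calf_k^-=\sigma(W_s,\,s\le t_k;\ \alpha_i,\,i<k),\qquad\calf_k=\calf_k^-\vee\sigma(\alpha_k),\qquad\calf_N=\calf_N^-.$$
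The law of $(W,\alpha)$, and hence $J(\alpha)$, is determined by the conditional laws of $\alpha_k$ given $\calf^-_k$. We define the \emph{switching rates} and their norms by
$$\kappa_k=\tau^{-1}\P(\alpha_k\ne\alpha_{k-1}\,|\,\calf^-_k),\quad 1\le k<N,\qquad[\alpha]_p=\Big(\frac1N\sum_k\E\,\kappa_k^p\Big)^{1/p},$$
and $[\alpha]_\infty=\max_k\|\kappa_k\|_\infty$. We always have $[\alpha]_p\le1/\tau$. By Jensen's inequality, an upper bound for $[\alpha]_p$ may be computed with $\sigma$-algebras larger than $\calf^-_k$.

Take a control as in (F3), delay its switching times to the grid and apply Lemma \ref{cont}. This gives
\begin{equation}\label{dense}
\sup\{J(\alpha):\alpha\text{ is a $\tau$-control}\}=v(0,x)-o(1).
\end{equation}

Both theorems rest on the following proposition, which is proved in Section \ref{secprop}.

\begin{Proposition}\label{main}
Let $\alpha$ be a $\tau$-control, with $\tau$ small enough.
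\begin{enumerate}
\item[(a)] Let $1<p<\infty$ and $\Gamma\ge\Gamma_0(d,p)$. There is a $\tau$-control $\tilde\alpha$ with $[\tilde\alpha]_p\le\Gamma$ and $J(\tilde\alpha)\ge J(\alpha)-C\Gamma^{-1/2}-o(1)$, where $C$ also depends on $p$.
\item[(b)] Let $\Gamma\ge\Gamma_0(d)$. There is a $\tau$-control $\tilde\alpha$ with $[\tilde\alpha]_\infty\le\Gamma$ and $J(\tilde\alpha)\ge J(\alpha)-C\Gamma^{-1/2}\log\Gamma-o(1)$.
\item[(c)] If $\Pi$ has mesh at most $h\le1/2$, then $v_\Pi(0,x)\ge J(\alpha)-C\sqrt{h\log(1/h)}-o(1)$.
\end{enumerate}
In the Markovian case the logarithms in {\rm (b)} and {\rm (c)} can be omitted.
\end{Proposition}

Theorem \ref{th2} follows from (c) and \eqref{dense}. For Theorem \ref{th1}, we must convert a control with small switching rates into an element of $\calv^n$.

\begin{Lemma}\label{poisson}
Assume {\rm (H2)}. Let $c_0=c_\lambda/4$ and $1\le\Gamma\le c_0n$. Set $p=1+4/q$ and $r=(\Gamma/(c_0n))^{1/q}$ if $q>0$, and $p=\infty$, $r=0$ if $q=0$. If $\alpha$ is a $\tau$-control with $[\alpha]_p\le\Gamma$, then
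$$Y^n_0\ge J(\alpha)-C(\Gamma^{-1/2}+r)-o(1).$$
\end{Lemma}

\begin{proof}
We may assume $\tau\Gamma\le1$ and $\tau n\lambda(A)\le1$.

\emph{Step 1: randomizing the actions.} Let $r_k=(\kappa_k/(c_0n))^{1/q}$, or $r_k=0$ if $q=0$. Using additional independent randomness, we define a $\tau$-control $\hat\alpha$ by $\hat\alpha_0=a$ and the following rules.
\begin{itemize}
\item If $\alpha_k\ne\alpha_{k-1}$ and $\kappa_k\le c_0n$, draw $\hat\alpha_k$ from $\lambda$ conditioned on $B(\alpha_k,r_k)$.
\item If $\alpha_k=\alpha_{k-1}$, then with probability $\tau\Gamma$ draw $\hat\alpha_k$ from $\lambda$ conditioned on $B(\alpha_k,r)$.
\item In all other cases, set $\hat\alpha_k=\hat\alpha_{k-1}$.
\end{itemize}
Given $\calf^-_k$ and $(\hat\alpha_i)_{i<k}$, each of the first two rules contributes a $\lambda$-density at most $\tau n/4$, by (H2). Hence the law of $\hat\alpha_k$ given $(W_s)_{s\le t_k}$ and $(\hat\alpha_i)_{i<k}$ has the form
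\begin{equation}\label{kernel}
(1-\tau\bar\nu^k)\,\delta_{\hat\alpha_{k-1}}(da')+\tau\nu^k(a')\,\lambda(da'),\qquad\bar\nu^k=\int_A\nu^k\,d\lambda,
\end{equation}
where $0\le\nu^k\le n/2$ is a measurable function of these variables and of $a'$. We set $\nu^0=0$.

Let $e_k=\E\,\rho(\hat\alpha_k,\alpha_k)^4$. Suppose $q>0$. Since $\rho\le1$, we have $\rho(\hat\alpha_k,\alpha_k)\le r_k$ whenever $\alpha_k\ne\alpha_{k-1}$, also when $\kappa_k>c_0n$. Therefore
$$e_k\le(1-\tau\Gamma)e_{k-1}+\tau\Gamma r^4+\tau(c_0n)^{-4/q}\,\E\,\kappa_k^p.$$
It follows that $e_k\le(1-\tau\Gamma)^k+e_k'$ with $\tau\sum_ke'_k\le2Tr^4$. If $q=0$, the same holds with $e_k'=0$. Thus $\tau\sum_k\sqrt{e_k}\le2/\Gamma+Cr^2$, and Lemma \ref{cont} gives
$$J(\hat\alpha)\ge J(\alpha)-C(\Gamma^{-1/2}+r).$$

\emph{Step 2: randomizing the times.} On the space carrying $(W,\mu)$, evaluate $\nu^k$ with $I_{t_{i+1}}$ in place of $\hat\alpha_i$, $i<k$. For $s\in(t_k,t_{k+1}]$ put
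$$\nu_s(a')=\frac{\nu^k(a')}{1-(s-t_k)\bar\nu^k}\,1_{\{\mu((t_k,s)\times A)=0\}}.$$
Then $\nu\in\calv^n$. Under $\P^\nu$, given the past at $t_k$, the measure $\mu$ has at most one atom in $(t_k,t_{k+1}]\times A$, with sub-probability law $ds\,\nu^k(a')\lambda(da')$. It is conditionally independent of the increments of $W$ on that interval, because the corresponding factor of \eqref{density} does not involve them. By \eqref{kernel}, $(W,(I_{t_{k+1}})_k)$ has the law of $(W,\hat\alpha)$.

Moreover, $W$ remains a Wiener process if the restriction of $\mu$ to $(t_k,t_{k+1}]$ is revealed at time $t_k$. On this interval $\P^\nu(I_s\ne I_{t_{k+1}})\le n\lambda(A)\tau$. So Lemma \ref{cont} and (F2) give $Y_0^n\ge J(\hat\alpha)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The left inequality is part of (F1). By (F2) and \eqref{mom} we have $|v|+|Y^n_0|\le C$, so we may take $n$ large. If $q>0$, combine \eqref{dense}, Proposition \ref{main}(a) and Lemma \ref{poisson} with $\Gamma=n^{2/(q+2)}$, for which $\Gamma^{-1/2}+r\le Cn^{-1/(q+2)}$. If $q=0$, use Proposition \ref{main}(b) with $\Gamma=c_0n$ instead. Then let $\tau\to0$.
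\end{proof}

\subsection{A coupling with a hidden offset}

Fix a $\tau$-control $\alpha$ with trajectory $X$. We add the running reward to the state: ${\bf X}=(X,\int_0^\cdot f_s(X,\alpha_s)\,ds)$ takes values in $\R^{d+1}$ and has coefficients ${\bf b}=(b,f)$ and $\boldsymbol\sigma=(\sigma,0)$. Let
$$R_k=K_1(1+X^*_{t_k})^{m+1},\qquad\beta_k=R_k^{-1}{\bf b}_{t_k}(X,\alpha_k),\qquad\varsigma_k=R_k^{-1}\boldsymbol\sigma_{t_k}(X,\alpha_k),$$
where $K_1\ge1$ is chosen so that $|\beta_k|\le1$ and $|\varsigma_k|\le1$. Set $\Sigma_k=\varsigma_k\varsigma_k^\top$, and let $\gamma_k$ be the Gaussian law $\caln(\tau\beta_k,\tau\Sigma_k)$. All these objects are $\calf_k$-measurable.

At step $k$ the new controller will be in a mode $j\in\{0,\dots,k\}\cup\{\diamond\}$. In a mode $j\le k$ it plays the old action $\alpha_j$. In the mode $\diamond$ it copies both the current action and the current noise.

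\begin{Definition}
A \emph{scheme} is a family of nonnegative functions $\psi_k(y,j)$, for $0\le k<N$, $y\in\R^{d+1}$ and $j\in\{0,\dots,k\}\cup\{\diamond\}$, jointly measurable with respect to $\calf_k$ and $y$, with the following property. Put
$$\pi_k(\cdot,j)=\psi_k(\cdot,j)*\gamma_k,\qquad\pi'_k(\cdot,j)=\psi_k(\cdot,j)*\gamma_j\qquad(j\le k),$$
and $\pi_k(\cdot,\diamond)=\pi_k'(\cdot,\diamond)=\psi_k(\cdot,\diamond)$. Then $\sum_j\pi_0(\cdot,j)$ is a probability density, and
\begin{equation}\label{balance}
\sum_j\pi'_{k-1}(\cdot,j)=\sum_j\pi_k(\cdot,j),\qquad1\le k<N.
\end{equation}
\end{Definition}

\begin{Lemma}\label{coupling}
Given a scheme, one can construct on one probability space a copy of $(W,\alpha)$, a Wiener process $\tilde W$, offsets $G_0,\dots,G_N\in\R^{d+1}$ and modes $\xi_0,\dots,\xi_{N-1}$ with the properties below. Here $j_k=\xi_k$ if $\xi_k\ne\diamond$, and $j_k=k$ otherwise. Also $\calg^-_k=\calf^-_k\vee\sigma(\tilde W_s,\,s\le t_k;\ G_i,\,i\le k;\ \xi_i,\,i<k)$ and $\calg_k=\calg^-_k\vee\sigma(\alpha_k,\xi_k)$.
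\begin{enumerate}
\item[(i)] Given $\calf_k$, the pair $(G_k,\xi_k)$ has density $\pi_k$. Given $\calf_{k+1}$, the pair $(G_{k+1},\xi_k)$ has density $\pi'_k$.
\item[(ii)] $G_{k+1}-G_k=\tau\beta_{j_k}+\varsigma_{j_k}(\tilde W_{t_{k+1}}-\tilde W_{t_k})-\tau\beta_k-\varsigma_k(W_{t_{k+1}}-W_{t_k})$.
\item[(iii)] The increments of $\tilde W$ after $t_k$ are independent of $\calg_k$. In particular $\tilde\alpha_k=\alpha_{j_k}$ defines a $\tau$-control for $\tilde W$.
\item[(iv)] For $k\ge1$, $\P(\alpha_k\ne\alpha_{k-1}\,|\,\calg^-_k)=\tau\kappa_k$ and
$$\P\big(\xi_k\ne\xi_{k-1}\,\big|\,\calg^-_k\vee\sigma(\alpha_k)\big)=\Big(1-\frac{\pi_k}{\pi'_{k-1}}(G_k,\xi_{k-1})\Big)^+.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Draw $\alpha_0$, and then $(G_0,\xi_0)$ with density $\pi_0$. Suppose that $\calg_k$ has been constructed and that the first assertion of (i) holds at step $k$. Let $\mathbb W$ be the Wiener measure on paths over $[0,\tau]$, and let $z(w)=\tau\beta_k+\varsigma_kw(\tau)$. Conditionally on $\calg_k$, we draw the paths $w$, $\tilde w$ of the next increments of $W$, $\tilde W$ as follows. If $\xi_k=\diamond$, then $w=\tilde w$ has law $\mathbb W$. If $\xi_k=j\le k$, then $w$ and $\tilde w$ are independent, with respective laws
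$$\frac{\psi_k(G_k-z(w),j)}{\pi_k(G_k,j)}\,\mathbb W(dw)\qquad\text{and}\qquad\mathbb W(d\tilde w).$$
In both cases $\tilde w$ has conditional law $\mathbb W$, which gives (iii). Define $G_{k+1}$ by (ii).

Now condition on $\calf_k$ only. On $\{\xi_k=j\}$, a change of variable shows that $(G_k-z(w),w)$ has law $\psi_k(y,j)\,dy\,\mathbb W(dw)$. To obtain $G_{k+1}$ we add an independent variable with law $\gamma_j$. On $\{\xi_k=\diamond\}$ we have $G_{k+1}=G_k$. Hence $((G_{k+1},\xi_k),w)$ has conditional law $\pi'_k\otimes\mathbb W$.

If $k+1<N$, draw $\alpha_{k+1}$ from its original conditional law given $\calf^-_{k+1}$, independently of the rest of $\calg^-_{k+1}$. Then $(W,\alpha)$ keeps its law, and the second assertion of (i) holds. Finally, if $(G_{k+1},\xi_k)=(y,j)$, keep the mode $j$ with probability $1\wedge(\pi_{k+1}/\pi'_k)(y,j)$. Otherwise choose $j'$ with probability proportional to $(\pi_{k+1}-\pi'_k)^+(y,j')$, where $\pi'_k(\cdot,k+1)=0$. By \eqref{balance}, $(G_{k+1},\xi_{k+1})$ has conditional density $\pi_{k+1}$, and (iv) holds.
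\end{proof}

Note that $W$ need not be a Wiener process in the filtration $(\calg_k)$. The next estimate therefore treats $W$ and $\tilde W$ in separate filtrations. It involves the size of the offset and the age of the actions played,
$$\sfg=\Big\|\max_k|G_k|\Big\|_4,\qquad\sfa^2=\tau\sum_{k<N}\E\Big[R_k^2(t_k-t_{j_k})+(R_k-R_{j_k})^2+\omega(j_k,k)^2\Big],$$
where $\omega(j,k)=\sup_{u\in[t_j,t_k]}|X_u-X_{t_j}|$. \emph{In the Markovian case} we take instead $\omega(j,k)=|X_{t_k}-X_{t_j}|$, and we let $\sfg$ be any constant such that $\E[|G_k|^4\,|\,\calf_k]\le\sfg^4$ for all $k$.

\begin{Lemma}\label{error}
We have $|J(\tilde\alpha)-J(\alpha)|\le C\big(\sfg+\sfa+\sqrt{\tau\log(1/\tau)}\big)$.
\end{Lemma}

\begin{proof}
Let $\tilde X$ and $\tilde{\bf X}$ be the trajectories of $(\tilde W,\tilde\alpha)$. Let $\Delta_k=(\tilde X-X)^*_{t_k}$, or $\Delta_k=|\tilde X_{t_k}-X_{t_k}|$ in the Markovian case. By Lemma \ref{coupling}(ii),
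\begin{equation}\label{decomp}
\tilde{\bf X}_{t_k}-{\bf X}_{t_k}=D_k+\tilde E_k-E_k,
\end{equation}
where $D_k=\sum_{i<k}R_i(G_{i+1}-G_i)$ and
$$\tilde E_k=\sum_{i<k}\int_{t_i}^{t_{i+1}}\big({\bf b}_u(\tilde X,\alpha_{j_i})-R_i\beta_{j_i}\big)\,du+\big(\boldsymbol\sigma_u(\tilde X,\alpha_{j_i})-R_i\varsigma_{j_i}\big)\,d\tilde W_u.$$
The term $E_k$ is the same expression with $X,i,W$ in place of $\tilde X,j_i,\tilde W$. By (H1), \eqref{mom} and the BDG inequality in the filtration of $(W,\alpha)$, we have $\|\max_k|E_k|\|_2\le C\sqrt\tau$.

Summation by parts, with $R_{-1}=0$, gives $D_k=R_kG_k-\sum_{i\le k}(R_i-R_{i-1})G_i$. As $R$ is nondecreasing, $\|\max_k|D_k|\|_2\le2\|R_N\|_4\,\sfg\le C\sfg$. In the Markovian case, H\"older's inequality and the $\calf_i$-measurability of $R_i$ give
$$\E\Big(\sum_i(R_i-R_{i-1})|G_i|\Big)^2\le(\E R_N^3)^{1/2}\Big(\E\sum_i(R_i-R_{i-1})|G_i|^4\Big)^{1/2}\le C\sfg^2,$$
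so that $\max_k\|D_k\|_2\le C\sfg$.

The integrands of $\tilde E$ on $[t_i,t_{i+1})$ are $\varphi_u(\tilde X,\alpha_j)-(R_i/R_j)\varphi_{t_j}(X,\alpha_j)$, with $j=j_i$ and $\varphi\in\{b,\sigma,f\}$. Insert $\varphi_{t_i}(\tilde X,\alpha_j)$, $\varphi_{t_i}(X,\alpha_j)$ and $\varphi_{t_j}(X,\alpha_j)$. By (H1), the integrands are bounded by
\begin{equation}\label{integrand}
C(1+X_T^*+\tilde X_T^*)^{m_\varphi}\Big(\eta_i+\Delta_i+R_i\sqrt{t_i-t_j}+\omega(j,i)+R_i-R_j\Big),
\end{equation}
where $\|\eta_i\|_2\le C\sqrt\tau$. They are adapted to the filtration equal to $\calg_i\vee\sigma(\tilde W_s,\,s\le u)$ for $u\in[t_i,t_{i+1})$, in which $\tilde W$ is a Wiener process.

Apply the BDG inequality to the first $d$ coordinates of \eqref{decomp}, for which $m_\varphi=0$. Bound the oscillations of $X$ and $\tilde X$ between grid points by Lemma \ref{osc}. We get
$$\|\Delta_k\|_2^2\le C\big(\sfg^2+\sfa^2+\tau\log(1/\tau)\big)+C\tau\sum_{i<k}\|\Delta_i\|_2^2,$$
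where the last constant does not depend on $x$. By Gronwall's lemma, $\max_k\|\Delta_k\|_2$ satisfies the announced bound. So does $\E|g(\tilde X)-g(X)|$, by (H1) and the Cauchy--Schwarz inequality. The same inequality and \eqref{integrand} bound the $L^1$ norm of the last coordinate of \eqref{decomp} at $k=N$, which is the difference of the running rewards.
\end{proof}

We record one more estimate. Let $\tau\le h\le1/2$, and let $\cal S$ be the set of multiples of $\lceil h/\tau\rceil$ in $\{0,\dots,N\}$. It has $O(1/h)$ elements. By Lemma \ref{coupling}(ii), $G$ is, up to $G_0$, the difference of two It\^o processes with coefficients bounded by $1$, each in its own filtration. Lemma \ref{osc} thus gives
\begin{equation}\label{subgrid}
\Big\|\max_k|G_k|\Big\|_4\le\Big\|\max_{k\in\cal S}|G_k|\Big\|_4+C\sqrt{h\log(1/h)}.
\end{equation}

\subsection{Proof of Proposition \ref{main}}\label{secprop}

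The schemes for (a) and (b) use the same weights. For $h\ge\tau$, put $\theta=\tau/h$ and define probability measures on $\{0,\dots,k\}$ by
$$w_0=\delta_0,\qquad w_k=(1-\theta)w_{k-1}+\theta\delta_k.$$
Write $\gamma_{w_k}=\sum_jw_k(j)\gamma_j$. We have $\sum_jw_k(j)(t_k-t_j)\le h$. By \eqref{mom}, for deterministic $j\le k$, the expectation of $R_k^2(t_k-t_j)+(R_k-R_j)^2+\omega(j,k)^2$ is at most $C(t_k-t_j)$. This variable is $\calf_k$-measurable, so
\begin{equation}\label{age}
\sfa^2\le Ch\qquad\text{whenever}\qquad\P(\xi_k=j\,|\,\calf_k)\le w_k(j)\ \text{ for all }j\le k.
\end{equation}
We denote by $\phi_s$ the probability density on $\R^{d+1}$ proportional to $e^{-|y|/s}$. In this subsection, the constants in estimates on densities and on switching rates depend only on $d$ and $p$.

\subsubsection{Proof of (a)}

In the first scheme the new controller copies the old one with probability $1/2$ only. This lowers the switching rate by a fixed factor, and we then iterate.

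\begin{Lemma}\label{halving}
There are $C_1\ge1$ and $h_0>0$, depending on $d$ and $p$, with the following property. For $\tau\le h\le h_0$ and every $\tau$-control $\alpha$, there is a $\tau$-control $\tilde\alpha$ such that
$$[\tilde\alpha]_p\le2^{-1/p}[\alpha]_p+C_1/h,\qquad J(\tilde\alpha)\ge J(\alpha)-C\big(\sqrt h+\sqrt\tau\log(1/\tau)\big).$$
\end{Lemma}

\begin{proof}
Let $\epsilon\in(0,1]$. Let $u$ be the uniform probability density on the ball $\{|y|\le\epsilon\}$, and let $\chi$ be the probability density proportional to $((1-|y|^2/\epsilon^2)^+)^{2p}$. Then $\chi\le Cu$, $\chi$ is of class $C^2$, and $|\nabla\chi|+|\nabla^2\chi|\le C\epsilon^{-2}\chi^{1-1/p}u^{1/p}$. Put
$$\psi=\tfrac12\,\chi*\phi_{\sqrt\tau},\qquad\bar\psi=\tfrac12\,u*\phi_{\sqrt\tau},\qquad H=\psi^{1-1/p}\bar\psi^{1/p}.$$
We have $H\le C\bar\psi$, and $|\nabla\psi|+|\nabla^2\psi|\le C\epsilon^{-2}H$ by H\"older's inequality. The functions $\psi$, $\bar\psi$ and $H$ satisfy \eqref{slow}. By Lemma \ref{taylor}, for every $j$,
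\begin{equation}\label{conv}
C^{-1}\psi\le\psi*\gamma_j\le C\psi,\qquad|\psi*\gamma_j-\psi|\le C\tau\epsilon^{-2}H.
\end{equation}
Define
$$\psi_k(\cdot,j)=w_k(j)\,\psi\quad(j\le k),\qquad\psi_k(\cdot,\diamond)=\bar\psi-\theta^{-1}(\psi*\gamma_{w_k}-\psi).$$
By \eqref{conv}, $|\psi_k(\cdot,\diamond)-\bar\psi|\le Ch\epsilon^{-2}\bar\psi$. We choose $\epsilon=C_2\sqrt h$, with $C_2\ge1$ so large that this is at most $\bar\psi/2$, and we set $h_0=C_2^{-2}$. The function $\psi_k(\cdot,\diamond)$ is then positive, with integral $1/2$. Since $\gamma_{w_k}-\gamma_{w_{k-1}}=\theta(\gamma_k-\gamma_{w_{k-1}})$,
\begin{equation}\label{diamond}
\psi_k(\cdot,\diamond)-\psi_{k-1}(\cdot,\diamond)=\psi*\gamma_{w_{k-1}}-\psi*\gamma_k,
\end{equation}
which is \eqref{balance}. So we have a scheme. Let $\tilde\alpha$ be given by Lemma \ref{coupling}.

\emph{The gain.} The conditional density of $G_k$ is at most $C\bar\psi$, so $\P(|G_k|>\epsilon+z\sqrt\tau\,|\,\calf_k)\le Ce^{-z/2}$ for $z\ge0$. A union bound gives $\sfg\le C(\sqrt h+\sqrt\tau\log(1/\tau))$. The estimate on $J$ follows from \eqref{age} and Lemma \ref{error}.

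\emph{The switching rate.} We use Lemma \ref{coupling}(iv). By \eqref{diamond} and \eqref{conv}, the probability of leaving the mode $\diamond$ at step $k$ is at most $C\tau/h$. The probability of leaving a mode $j<k$ is
$$\Big(1-(1-\theta)\frac{\psi*\gamma_k}{\psi*\gamma_j}(G_k)\Big)^+\le\frac{C\tau}h\Big(1+(\bar\psi/\psi)^{1/p}(G_k)\Big).$$
If the mode does not change, $\tilde\alpha$ switches only when this mode is $\diamond$ and $\alpha$ switches. Hence
$$\tau^{-1}\P(\tilde\alpha_k\ne\tilde\alpha_{k-1}\,|\,\calg^-_k)\le\kappa_k1_{\{\xi_{k-1}=\diamond\}}+\frac Ch\Big(1+(\bar\psi/\psi)^{1/p}(G_k)\,1_{\{\xi_{k-1}\ne\diamond\}}\Big).$$
By Lemma \ref{coupling}(i), $\P(\xi_{k-1}=\diamond\,|\,\calf_k)=1/2$. So the first term on the right has $p$-th moment $\frac12\E\,\kappa_k^p$. On $\{\xi_{k-1}\ne\diamond\}$ the density of $G_k$ is at most $C\psi$, so the second term has $L^p$ norm at most $C/h$. Minkowski's inequality concludes the proof.
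\end{proof}

Let $\vartheta=(1+2^{-1/p})/2<1$. Suppose that $[\alpha]_p\le\Gamma'$ for some $\Gamma'\in[\Gamma,1/\tau]$, and take $h=C_1/((1-\vartheta)\Gamma')$. Then $\tau\le h\le h_0$ if $\Gamma_0$ is large. Lemma \ref{halving} gives a control with $[\tilde\alpha]_p\le\vartheta\Gamma'$, at a loss of at most $C(\Gamma'^{-1/2}+\sqrt\tau\log(1/\tau))$.

Start from $\Gamma'=1/\tau$ and repeat until $\Gamma'\le\Gamma$. There are $O(\log(1/\tau))$ steps, and the terms $\Gamma'^{-1/2}$ form a geometric progression bounded by $\Gamma^{-1/2}$. The total loss is at most $C(\Gamma^{-1/2}+\sqrt\tau\log^2(1/\tau))$, which proves (a).\qed

\subsubsection{Proof of (b)}

Fix $h\le1/2$. Let $\bar\beta_k$ and $\bar\Sigma_k$ be the $w_k$-averages of the $\beta_j$ and $\Sigma_j$. Set
$$\bar\gamma_k=\caln(\tau\bar\beta_k,\tau\bar\Sigma_k),\qquad\Psi_k=\phi_{\sqrt h}*\caln\big(-h\bar\beta_k,\,h(2\,\Id-\bar\Sigma_k)\big).$$
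Comparing means and covariances, we find
\begin{equation}\label{gauss}
\Psi_k*\gamma_k=\Psi_{k-1}*\bar\gamma_{k-1}.
\end{equation}
The Gaussian factor of $\Psi_k$ has covariance between $h\,\Id$ and $2h\,\Id$. Therefore $\Psi_k\ge C^{-1}\phi_{\sqrt h}$ and $|\nabla^i\Psi_k|\le Ch^{-i/2}\phi_{\sqrt h}$ for $0\le i\le4$. By Lemma \ref{taylor}, for $\gamma=\bar\gamma_k$ or $\gamma=\gamma_j$,
\begin{equation}\label{convb}
|\Psi_k*\gamma-\Psi_k|\le C\tau h^{-1}\Psi_k,\qquad|\Psi_k*(\gamma_{w_k}-\bar\gamma_k)|\le C\tau^2h^{-2}\phi_{\sqrt h}.
\end{equation}
In the second estimate the terms of order $\tau$ cancel, since they are linear in $(\beta,\Sigma)$.

The mode $\diamond$ now serves only to absorb this small remainder. With $\delta=\sqrt\tau$, define
$$\psi_k(\cdot,j)=(1-\delta)w_k(j)\Psi_k,\qquad\psi_k(\cdot,\diamond)=\delta\phi_{\sqrt h}+(1-\delta)\sum_{i<k}\Psi_i*(\gamma_{w_i}-\bar\gamma_i).$$
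The sum has integral zero and is bounded by $CT\tau h^{-2}\phi_{\sqrt h}$. For small $\tau$, $\psi_k(\cdot,\diamond)$ thus lies between $\frac12\delta\phi_{\sqrt h}$ and $2\delta\phi_{\sqrt h}$. Identity \eqref{gauss} gives \eqref{balance}, so we have a scheme.

The conditional density of $G_k$ is at most $C\phi_{\sqrt h}$. Hence $\sfg\le C\sqrt h$ in the Markovian case. In general $\sfg\le C\sqrt h\log(1/h)$, by \eqref{subgrid} and a union bound. Also $\sfa\le C\sqrt h$ by \eqref{age}.

By \eqref{gauss} and \eqref{convb}, the probability of leaving a mode $j<k$ is
$$\Big(1-(1-\theta)\frac{\Psi_{k-1}*\bar\gamma_{k-1}}{\Psi_{k-1}*\gamma_j}(G_k)\Big)^+\le C\tau/h.$$
The probability of leaving $\diamond$ is at most $C\tau^2h^{-2}/\delta\le\tau/h$ for small $\tau$.

Finally, modify $\tilde\alpha$ by keeping the previous action at each step $k\ge1$ with $\xi_k=\diamond$. The modified control switches only when the mode changes, so its norm $[\,\cdot\,]_\infty$ is at most $C_3/h$ with $C_3=C_3(d)$. At each step it differs from $\tilde\alpha$ with probability at most $\delta$, so the gain changes by $o(1)$ by Lemma \ref{cont}. Taking $h=C_3/\Gamma$ and applying Lemma \ref{error} proves (b).\qed

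\subsubsection{Proof of (c)}\label{secc}

Let $u_l$ be the points of $\Pi$, and let $k_l=\lfloor u_l/\tau\rfloor$. For small $\tau$ these integers are distinct. They cut $\{0,\dots,N-1\}$ into blocks of at most $L=\lceil h/\tau\rceil$ indices. Let $M$ be the martingale part of $X$, and consider the $\calf_k$-measurable vectors
$$\zeta_k=\big(\beta_k,\ \Sigma_k,\ t_k,\ R_k,\ M_{t_k},\ |M_{t_k}|^2\big)\in\R^D,$$
where $D$ depends only on $d$. We choose indices $j_k\le k$, constant on blocks, so that the partial sums of $\zeta_k-\zeta_{j_k}$ stay of order $L$.

To do so, we maintain a nonnegative measure $\sfd_k$ on $\{0,\dots,k\}$ with total mass $L_0=(D+1)L$, starting from $\sfd_0=L_0\delta_0$. At the first index $k$ of a block, use Carath\'eodory's theorem to replace $\sfd_k$ by a measure with the same mass and the same integral of $\zeta$, carried by at most $D+1$ of its atoms. There are finitely many possible supports, so this can be done in an $\calf_k$-measurable way. Some atom $j$ now has mass at least $L$. For each $i$ in the block, set
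$$j_i=j,\qquad\sfd_{i+1}=\sfd_i+\delta_i-\delta_j.$$
These measures are nonnegative, and by induction
\begin{equation}\label{debt}
\sum_{i<k}(\zeta_i-\zeta_{j_i})=\int\zeta\,d\sfd_k-L_0\zeta_0,\qquad0\le k\le N.
\end{equation}
Put
$$\ell_k=\tau\sum_{i<k}(\beta_{j_i}-\beta_i),\qquad Q_k=3L_0\tau\,\Id+\tau\sum_{i<k}(\Sigma_{j_i}-\Sigma_i).$$
By \eqref{debt}, $|\ell_k|\le2L_0\tau$ and $2L_0\tau\,\Id\le Q_k\le4L_0\tau\,\Id$. Note that $L_0\tau\le Ch$.

Let $\psi_k(\cdot,j_k)$ be the density of $\caln(\ell_k-\tau\beta_k,Q_k-\tau\Sigma_k)$, and let $\psi_k=0$ in all other modes. Then $\pi_k(\cdot,j_k)$ and $\pi'_k(\cdot,j_k)$ are the densities of $\caln(\ell_k,Q_k)$ and $\caln(\ell_{k+1},Q_{k+1})$. So this is a scheme, and $\xi_k=j_k$. The offsets are conditionally Gaussian. Hence $\sfg\le C\sqrt h$ in the Markovian case, and $\sfg\le C\sqrt{h\log(1/h)}$ in general by \eqref{subgrid}.

We turn to $\sfa$. The coordinates $t_k$ and $R_k$ of \eqref{debt} give, pathwise,
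$$\tau\sum_k(t_k-t_{j_k})\le Ch,\qquad\tau\sum_k(R_k-R_{j_k})^2\le R_N\,\tau\sum_k(R_k-R_{j_k})\le ChR_N^2.$$
The first inequality and Lemma \ref{osc} imply $\tau\sum_k\E\,\omega(j_k,k)^2\le Ch\log(1/h)$. So $\sfa^2\le Ch\log(1/h)$.

In the Markovian case, $\omega(j,k)\le R_k(t_k-t_j)+|M_{t_k}-M_{t_j}|$. Since $M_{t_k}-M_{t_{j_k}}$ is $\calf_k$-measurable,
$$\E|M_{t_k}-M_{t_{j_k}}|^2=\E\Big[|M_{t_{j_k}}|^2-|M_{t_k}|^2+2M_T\cdot(M_{t_k}-M_{t_{j_k}})\Big].$$
Sum over $k$ and use the last two components of \eqref{debt}. This gives
$$\tau\sum_k\E|M_{t_k}-M_{t_{j_k}}|^2\le Ch\,\E(M^*_T)^2\le Ch,$$
and hence $\sfa^2\le Ch$.

By Lemma \ref{error}, $J(\tilde\alpha)$ satisfies the lower bound in (c). The control equal to $\tilde\alpha_{k_l}$ on $[u_l,u_{l+1})$ is adapted, because $t_{k_l}\le u_l$. It differs from $\tilde\alpha$ only on a deterministic set of times of measure $o(1)$. Lemma \ref{cont} completes the proof of Proposition \ref{main}.\qed

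\subsection{Proof of Theorem \ref{th3}}

By (F2), it suffices to bound the gain under $\P^\nu$ for an arbitrary $\nu\in\calv^n$.

\medskip
\noindent{\bf (i)} Let $M$ be the least integer for which $r=(2M)^{-1/2}$ satisfies $4C_\lambda nr^{q+2}\le1$. Then $r$ is of order $n^{-1/(q+2)}$, and the balls $B(a_0,r)$, $B(a_1,r)$ are disjoint for large $n$. Take $b=\sigma=g=0$ and
$$f_s(a')={\rm dist}(s,r^2\mathbb Z)^{1/2}\big(1-\rho(a',a_i)/r\big)^+,\qquad s\in[kr^2,(k+1)r^2],\quad i=k\bmod2.$$
This function is Lipschitz in $a'$ and $1/2$-H\"older in $s$, with constant $1$. The largest possible reward on each interval is $c_1r^3$, for a numerical constant $c_1$, and the control alternating between $a_0$ and $a_1$ earns it.

The process $I$ earns something on both intervals $2l$ and $2l+1$ only if $\mu$ has an atom with mark in $B(a_1,r)$ during their union. This has probability at most $2r^2nC_\lambda r^q\le1/2$. Hence $v-Y_0^n\ge Mc_1r^3/2=c_1r/4$.

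\medskip
\noindent{\bf (ii)} Let $A=\R^q/\mathbb Z^q$, with the metric induced by the maximum norm, and let $\lambda$ be Lebesgue measure. Take $X=W$ in $\R^q$, $g=0$ and $f_s(x,a')=-\rho(a',x(s)\bmod1)$. Clearly $v=0$. On each interval of $\Pi$ the action is independent of the later increments of $W$, which gives $v_\Pi\le-c\sqrt h$.

Let $\chi\ge0$ be smooth and supported in $(-1,1)^q$, with $\Delta\chi\le-2$ on $[-1/2,1/2]^q$. For $r<1/2$, view $F(z)=r^2\chi(z/r)$ as a function on $A$. Apply It\^o's formula to $F(I_s-W_s)$ under $\P^\nu$. Since $F\ge0$ and $\nu\le n$,
$$-Cr^2\le\E^\nu\int_0^1\Big(-1+C\,1_{\{\rho(I_s,W_s)>r/2\}}\Big)ds+nr^{q+2}\int\chi.$$
Take $r=c'n^{-1/(q+2)}$ with $c'$ small. Then the expected time during which $\rho(I_s,W_s)>r/2$ is bounded below, and so $Y^n_0\le-cr$.

\medskip
\noindent{\bf (iii)} Let $A=\{0,1\}$ with the counting measure, $d=2$, $d'=1$, $b=f=0$ and $\sigma(a')=(a',1-a')^\top$. Let $T_k=[1/(k+1),1/k]$ and
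$$g(x)=-\sup_{k\ge1}\ \sup_{s,s'\in T_k}|x^{i(k)}(s)-x^{i(k)}(s')|,$$
where $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. This functional is Lipschitz. The control equal to $0$ on the odd intervals and to $1$ on the even ones shows that $v=0$.

For a large integer $M$, consider the $M$ intervals $P_l=T_{2l}\cup T_{2l+1}$, $M\le l<2M$. Each of the $T_k$ involved has length between $1/(16M^2)$ and $1/(4M^2)$. Let $\Omega_l$ be the event that the increments of $W$ over $T_{2l}$ and over $T_{2l+1}$ both exceed $z=c_2M^{-1}\sqrt{\log M}$ in absolute value. For a small constant $c_2$, we have $\P(\Omega_l)\ge M^{-1/4}$. If $\Omega_l$ occurs and the control is constant inside $P_l$, then $g(X)\le-z$.

For the partition, take $M=\lceil h^{-1/2}\rceil$. The $P_l$ fill an interval of length $1/(4M)$, which contains at most $M/4+1$ points of $\Pi$. So at least $M/2$ of them have no such point in their interior. The $\Omega_l$ are independent, hence $v_\Pi\le-z/2$, which is the claim.

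For the penalized equation, take $M=\lceil4\sqrt{n/\log n}\,\rceil$. Condition on the past at the left end of $P_l$. By \eqref{density}, the $\P^\nu$-probability that $\Omega_l$ occurs and $\mu$ has no atom during $P_l$ is at least
$$e^{-2n|P_l|}\,\P(\Omega_l)\ge n^{-1/16}M^{-1/4}\ge M^{-1/2}.$$
So this happens for some $l$ with probability at least $1-(1-M^{-1/2})^M\ge1/2$. Hence $Y^n_0\le-z/2\le-c\,n^{-1/2}\log n$.\qed

\appendix
\section{Appendix: oscillations and Gaussian convolutions}

\begin{Lemma}\label{osc}
Let $Z$ be an It\^o process on $[0,T]$ whose drift and diffusion coefficients are bounded by a continuous, nondecreasing, adapted process $\Theta\ge1$. For $0<h\le1/2$ there is a random variable $\Xi$ such that
$$|Z_{s'}-Z_s|\le\Theta_T\,\Xi\,\sqrt{(h+s'-s)\log(1/h)},\qquad0\le s\le s'\le T.$$
Each moment of $\Xi$ is bounded by a constant depending only on its order, on $T$ and on the dimensions.
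\end{Lemma}

\begin{proof}
The process $\hat Z=\int\Theta^{-1}dZ$, stopped at $T$, has coefficients bounded by $1$. By the exponential martingale inequality, the variables
$$((j-i)h)^{-1/2}\sup_{u\in[ih,jh]}|\hat Z_u-\hat Z_{ih}|,\qquad0\le i<j\le\lceil T/h\rceil,$$
have uniformly sub-Gaussian tails. There are $O(h^{-2})$ of them, so their maximum is $O(\sqrt{\log(1/h)})$ in every $L^r$. This proves the claim for $\hat Z$. Integration by parts gives $|Z_{s'}-Z_s|\le2\Theta_T\sup_{u\in[s,s']}|\hat Z_u-\hat Z_s|$.
\end{proof}

\begin{Lemma}\label{taylor}
Let $\gamma=\caln(\tau\beta,\tau\Sigma)$ on $\R^{d+1}$, with $\tau\le1$, $|\beta|\le1$ and $0\le\Sigma\le\Id$. Let $H>0$ satisfy
\begin{equation}\label{slow}
H(y-z)\le e^{|z|/\sqrt\tau}H(y),\qquad y,z\in\R^{d+1}.
\end{equation}
Then the following hold with $C=C(d)$.
\begin{enumerate}
\item $C^{-1}H\le H*\gamma\le CH$.
\item If $F\in C^2$ and $|\nabla F|+|\nabla^2F|\le H$, then $|F*\gamma-F|\le C\tau H$.
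\item If $F\in C^4$ and $|\nabla^2F|+|\nabla^3F|+|\nabla^4F|\le H$, then
$$\big|F*\gamma-F+\tau\beta\cdot\nabla F-\tfrac\tau2\,{\rm tr}(\Sigma\nabla^2F)\big|\le C\tau^2H.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
If $Z$ has law $\gamma$, then $\E[|Z|^ie^{|Z|/\sqrt\tau}]\le C\tau^{i/2}$ for $0\le i\le4$. The first claim follows from this, from \eqref{slow}, and from the reverse bound $H(y-z)\ge e^{-|z|/\sqrt\tau}H(y)$. For the others, expand $F(y-Z)$ with a remainder of order two or four, and control the remainder by \eqref{slow}. Then use that $\E Z=\tau\beta$, that $\E ZZ^\top=\tau\Sigma+O(\tau^2)$, and that the third moments of $Z$ are $O(\tau^2)$.
\end{proof}

\end{document}
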